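# Two-jet NLO and NNLO accuracy from three-jet production in POWHEG

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a MiNLO form factor that makes a POWHEG generator for three-jet production in hadronic collisions NLO accurate also for inclusive two-jet observables. The form factor is analytic and exact in colour, and it involves no merging scale and no fitted coefficient. It is built on a resolution variable that equals the $k_T$ clustering scale on three-parton configurations and has the singular structure of a transverse-momentum distribution. A reweighting in three Born variables then yields dijet production at NNLO matched to a parton shower. The derivation holds for any number of jets. No numerical implementation is presented.

## 1 Introduction

Jet measurements at hadron colliders mix different jet multiplicities. It is therefore desirable to have one event sample that describes two-jet and three-jet observables with the best available accuracy.

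Kardos, Nason and Oleari [1] built an NLO plus parton-shower generator for three-jet production with the POWHEG method [2]. The MiNLO procedure [3] keeps it finite when the third jet is unresolved, but it is then at most LO accurate for two-jet observables. For a colour singlet plus one jet, Hamilton, Nason, Oleari and Zanderighi [4] had shown how to adjust the form factor so as to reach NLO accuracy at the lower multiplicity, and NNLO accuracy after reweighting. Ref. [1] notes that the soft structure of two-parton production prevents a direct use of that argument.

The argument has since developed into the MiNNLO$_{\rm PS}$ method [5], which covers heavy-quark pairs [6]. NNLO matching has also been achieved for dijets in $e^+e^-$ collisions [7]. For light jets in hadronic collisions, two results come closest to ours.

- Frederix and Hamilton [8] use the $k_T$ resolution. They determine the missing Sudakov coefficient numerically, as a function of the Born kinematics, by imposing unitarity.
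- Ebert et al. [9] give analytic formulae for a colour singlet plus one jet, using 1-jettiness. The colour algebra is trivial in that case, and jettiness differs from the ordering variable of the shower.

Other approaches introduce a merging scale [10] or constrain a chosen set of moments [11]. To our knowledge, no analytic form factor with the accuracy of ref. [4] has been given for hadronic dijets, or for any hadronic process with light Born jets and a resolution variable of the $k_T$ type.

In the present work we construct one for $N$ jets, with $N$ arbitrary. This requires a variable whose ${\cal O}(\alpha_s^2)$ logarithms can all be computed, a reduction of the colour evolution to one real exponent, and a flavour assignment that is not spoiled by soft quark pairs.

Our variable uses winner-take-all (WTA) axes [12]. It builds on the transverse-momentum-dependent (TMD) jet functions of refs. [13, 14], and on their use for multijet slicing by Fu et al. [15]. The momentum imbalance of ref. [15] measures only one transverse component inside a jet, so it vanishes for some resolved splittings. We measure both components, as in the angle between jet axes [16]. The resulting variable serves the same purpose as $k_T$-ness [17]. The idea of absorbing colour interference into the coefficient $B_2$ comes from ref. [6].

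Section 2 defines the generator and states the result. In section 3 we derive the singular cross section, and in section 4 we check it. In section 5 we establish the accuracy at the NLO, Les Houches event (LHE) and shower levels, and after reweighting. We conclude in section 6. Two appendices contain the one-loop integrals.

## 2 Technical details

We start from the NLO calculation of $(N+1)$-jet production in massless QCD, whose events have $N+1$ or $N+2$ final-state partons. The case of ref. [1] is $N=2$.

### 2.1 Resolution variable and Born projection

We run the exclusive $k_T$ algorithm [18], with

$$d_{ij}=\min(p_{T,i}^2,p_{T,j}^2)\,\Delta R_{ij}^2,\qquad d_{iB}=p_{T,i}^2,$$

until $N$ jets are left. We use WTA recombination: the merged object has $p_T=p_{T,i}+p_{T,j}$ and the direction of the constituent with larger $p_T$. Each jet axis $(y_J,\phi_J)$ is then the direction of one parton, which we call *leading*.

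To every parton we associate a two-dimensional vector,

$$\vec\kappa_i=\begin{cases}p_{T,i}\,(y_i-y_J,\ \phi_i-\phi_J)& i\text{ in jet }J,\\ p_{T,i}\,\big(\cos(\phi_i-\phi_F),\ \sin(\phi_i-\phi_F)\big)& i\text{ clustered with the beam},\end{cases}\tag{2.1}$$

where $F$ is the most forward jet. The resolution variable is

$$q=\Big|\sum_i\vec\kappa_i\Big|.\tag{2.2}$$

With $N+1$ partons only one $\vec\kappa_i$ is nonzero, and $q^2$ is the smallest $k_T$ distance. The variable is infrared safe. A parton that is soft, or collinear to a beam, has $\vec\kappa_i\to0$. Two collinear partons are merged first, and their vectors add up to that of the parent.

We also need an infrared-safe projection onto a physical $2\to N$ point $\Phi$, which must not send hard events to singular points. Any such map will do. For $N=2$ we fix $\Phi$ by the invariant mass $M$ and rapidity $Y$ of all partons in the two jets, and by the rapidity difference $\Delta y$ of the axes. We denote by $Q(\Phi)$ a hard scale of the order of the jet transverse momenta.

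### 2.2 Flavour assignment

The form factor depends on the flavour channel $c$ of the $2\to N$ process. We give each jet the net flavour of its partons. A parton clustered with the beam is attributed to the forward beam if its rapidity exceeds that of the jet system, and to the backward beam otherwise. Its flavour is subtracted from that of the corresponding incoming parton.

This rule alone fails when a soft $q\bar q$ pair is split between two regions [19]. We therefore add one exception. If the two non-leading partons of an $(N+2)$-parton event are a quark and an antiquark of the same flavour, with

$$m_{q\bar q}^2<Q\,\min(|\vec\kappa_q|,|\vec\kappa_{\bar q}|),\tag{2.3}$$

their flavours are ignored. If the outcome is not a Born channel, we set $c=0$ and use the all-gluon form factor.

### 2.3 MiNLO

We write $a(\mu)=\alpha_s(\mu)/2\pi$ and $L=\ln(Q^2/q^2)$. The $N+2$ Born legs $\ell$ have colour operators $\mathbf T_\ell$ and Casimirs $C_\ell$, and $s_{ij}=2|p_i\cdot p_j|$. We use the standard constants

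$$\beta_0=\frac{11C_A-4T_Rn_f}{6},\qquad K=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac{10}{9}T_Rn_f,\qquad\gamma_q=\frac32C_F,\qquad\gamma_g=\beta_0,$$

$$\gamma_q^{(2)}=C_F^2\Big(\frac38-\frac{\pi^2}{2}+6\zeta_3\Big)+C_FC_A\Big(\frac{17}{24}+\frac{11\pi^2}{18}-3\zeta_3\Big)-C_FT_Rn_f\Big(\frac16+\frac{2\pi^2}{9}\Big),$$

$$\gamma_g^{(2)}=C_A^2\Big(\frac83+3\zeta_3\Big)-C_FT_Rn_f-\frac43C_AT_Rn_f .$$

Let $|M(\mu)\rangle$ be the $2\to N$ amplitude in channel $c$, with infrared poles subtracted in the $\overline{\rm MS}$ scheme. We expand it as

$$|M(Q)\rangle=\alpha_s^{N/2}(Q)\,\big[\,|M_0\rangle+a(Q)|M_1\rangle+\dots\big].$$

For dijets these amplitudes are collected in refs. [20]. For a colour operator $\mathbf Z$ we define, summing over helicities,

$$\langle\mathbf Z\rangle=\frac{\langle M_0|\mathbf Z|M_0\rangle}{\langle M_0|M_0\rangle},\qquad\langle\mathbf Z\rangle_1=\frac{2\,{\rm Re}\,\langle M_0|\mathbf Z|M_1\rangle}{\langle M_0|M_0\rangle},\qquad h=\langle\mathbf 1\rangle_1 .$$

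Soft radiation enters through two operators,

$$\mathbf G=-2\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\ln\frac{s_{ij}}{Q^2},\qquad\mathbf I=2\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,I_{ij}.\tag{2.4}$$

The $I_{ij}$ are finite integrals over the direction $(y,\phi)$ of a massless momentum $k$ with transverse momentum $k_T$:

$$I_{ij}=\int\frac{dy\,d\phi}{2\pi}\,w_{ij}\ln(\rho\,w_{ij}),\qquad w_{ij}=\frac{k_T^2\;p_i\cdot p_j}{2\,p_i\cdot k\;p_j\cdot k},\qquad\rho=\min\big(1,\min_J\Delta R_{kJ}^2\big).\tag{2.5}$$

For dijets they are evaluated in appendix B. In that case, with $Q=p_T$, colour conservation gives

$$\mathbf G=2(\mathbf T_1+\mathbf T_3)^2\ln\frac{s}{|t|}+2(\mathbf T_1+\mathbf T_4)^2\ln\frac{s}{|u|}.\tag{2.6}$$

Setting $\delta\mathbf G=\mathbf G-\langle\mathbf G\rangle$, we introduce

$$V=\langle\delta\mathbf G^2\rangle,\qquad W=\langle\delta\mathbf G\rangle_1+\langle\delta\mathbf G\,\mathbf I\rangle .\tag{2.7}$$

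The form factor is $e^{-S}$, where

$$S_c(\Phi,q)=\int_{q^2}^{Q^2}\frac{d\mu^2}{\mu^2}\Big\{\big[a(\mu)A_1+a^2(\mu)A_2\big]\ln\frac{Q^2}{\mu^2}+a(\mu)B_1+a^2(\mu)B_2\Big\},\tag{2.8}$$

$$\boxed{\begin{aligned}A_1&=\sum_\ell C_\ell,\qquad A_2=KA_1-V,\qquad B_1=\langle\mathbf G\rangle-\sum_\ell\gamma_\ell,\\ B_2&=-\sum_\ell\gamma^{(2)}_\ell+\beta_0\Big(h+\frac{\pi^2}{12}A_1\Big)+K\langle\mathbf G\rangle+W+2\zeta_3A_1^2 .\end{aligned}}\tag{2.9}$$

Write the NLO $(N+1)$-jet cross section as $a(\mu)\,d\sigma_1+a^2(\mu)\,d\sigma_2$. Both $d\sigma_k$ include a factor $\alpha_s^N(Q)$ and parton densities at the scale $\mu$. The renormalization logarithms in $d\sigma_2$ are thus evaluated at $\mu_R^{N+1}=Q^N\mu$. The weighted cross section is

$$d\sigma_M=e^{-S_c(\Phi,q)}\Big\{a(\mu)\big[1+a(\mu)S^{(1)}\big]d\sigma_1+a^2(\mu)\,d\sigma_2\Big\},\qquad S^{(1)}=\tfrac12A_1L^2+B_1L,\tag{2.10}$$

with $\mu=\min(q,Q)$, and $S=S^{(1)}=0$ for $q>Q$. The arguments $(\Phi,q,c)$ are computed on the real kinematics for real terms, and on the underlying $(N+1)$-parton kinematics for all other terms. The POWHEG function $\bar B$ is the integral of eq. (2.10) over the radiation variables.

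**Result.** *Count orders relative to the $N$-jet Born cross section. Events generated from eq. (2.10) reproduce the NLO prediction for $N$-jet observables up to ${\cal O}(\alpha_s^2)$, and the NLO prediction for $(N+1)$-jet observables up to ${\cal O}(\alpha_s^3)$. After the reweighting of section 5.4, they reproduce both the NNLO $N$-jet and the NLO $(N+1)$-jet predictions up to ${\cal O}(\alpha_s^3)$.*

The inputs to the derivation are listed in section 3.1, and the observables are specified in section 5.1.

## 3 The small-$q$ cross section

Let $\Sigma_c(\Phi,q)$ be the cross section, at fixed $\Phi$ and $c$, for a resolution smaller than $q$. The symbol $\simeq$ denotes equality through relative order $a^2$, up to power corrections and to ${\cal O}(a^2)$ terms without logarithms. We show that

$$\Sigma_c(\Phi,q)\simeq e^{-S_c(\Phi,q)}\,{\cal L}_c(\Phi,q),\tag{3.1}$$

where ${\cal L}_c$ depends on $q$ only through $a(q)$ and the parton densities at the scale $q$.

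### 3.1 Known results used in the derivation

**(a) Factorization.** Through relative order $\alpha_s^2$, the leading-power cross section is a sum over hard, collinear and soft regions, in which the matrix elements factorize [21]. The remainder vanishes as a positive power of $q/Q$. This is the usual premise of NNLO slicing, and it is formulated for general multijet variables in ref. [22]. In QCD the terms that violate strict collinear factorization cancel in the cross section at this order [23]. We assume nothing at higher orders, where coherence violation sets in [24].

**(b) Evolution of the amplitude.** Through two loops [25],

$$\frac{d|M\rangle}{d\ln\mu^2}=\frac12\Big\{a(1+Ka)\Big[A_1\ln\frac{Q^2}{\mu^2}+\mathbf G+i\boldsymbol\Pi\Big]+\sum_\ell\big(-a\gamma_\ell+a^2\eta_\ell\big)\Big\}|M\rangle .\tag{3.2}$$

Here $\boldsymbol\Pi=2\pi\sum\mathbf T_i\cdot\mathbf T_j$, summed over pairs that are both incoming or both outgoing. The two-loop coefficient can be written as

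$$\eta_\ell=-\gamma_\ell^{(2)}+C_\ell\Big(\frac{\pi^2}{12}\beta_0-\bar d\Big),\qquad\bar d=C_A\Big(\frac{101}{27}-\frac72\zeta_3\Big)-\frac{28}{27}T_Rn_f .\tag{3.3}$$

**(c) Rapidity evolution.** TMD beam functions and WTA jet functions obey the same evolution equations [13, 14, 26]. Let $b$ be the impact parameter and $\mu_b=2e^{-\gamma_E}/b$. At $\mu=\mu_b$, the rapidity evolution between the soft and collinear regions gives each leg a factor

$$\exp\big[-a^2C_\ell\,\bar d\,\ln(Q_\ell^2/\mu_b^2)+{\cal O}(a^3)\big],\tag{3.4}$$

where $Q_\ell$ is of the order of the energy of the leg.

**(d) Reality.** There is an orthonormal colour basis in which all $\mathbf T_i\cdot\mathbf T_j$ and the helicity-summed matrix $|M_0\rangle\langle M_0|$ are real and symmetric [23, 27]. A commutator of two such matrices is antisymmetric, so

$$\langle[\mathbf T_i\cdot\mathbf T_j,\mathbf T_k\cdot\mathbf T_l]\rangle=0 .\tag{3.5}$$

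### 3.2 Behaviour of $q$ and $c$ in the singular regions

Let $\lambda=q/Q\to0$. A singular configuration consists of $N$ energetic clusters with opening angles ${\cal O}(\lambda)$, partons collinear to the beams with $p_T={\cal O}(\lambda Q)$, and soft partons with momenta ${\cal O}(\lambda Q)$.

Distances between clusters, and from a cluster to the beam, are ${\cal O}(Q^2)$. Every other parton has some distance of order $\lambda^2Q^2$. The final jets are therefore the $N$ clusters. Outside a power-suppressed part of phase space, three further statements hold.

1. A soft parton changes the $p_T$ of an energetic object by a relative amount ${\cal O}(\lambda)$ and leaves its direction unchanged. It affects neither the merging sequence within a cluster nor the leading parton.
2. The region to which a soft parton is assigned, and its $\vec\kappa$, depend on a cluster only through the overall direction of the cluster.
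3. A parton collinear to a beam is at a distance $\Delta R\sim\ln(1/\lambda)$ from all soft partons and jets, and never merges with them.

At leading power we thus have

$$\sum_i\vec\kappa_i=\sum_\ell\vec q_\ell+\vec q_s .\tag{3.6}$$

Here $\vec q_\ell$ depends only on the partons collinear to leg $\ell$, and $\vec q_s$ only on the soft momenta and the hard directions.

For a beam, $\vec q_\ell$ is the total transverse momentum of the collinear radiation. For a jet, $p_{T,i}\Delta R_{iJ}=E_i\theta_{iJ}$ at small angles, so $\vec q_\ell$ is the total momentum of the cluster transverse to its WTA axis. These are the measurements that define the functions in (c).

The same holds where the regions overlap. A soft parton at a small angle to leg $\ell$ is assigned to that leg, and contributes its momentum transverse to it. A second soft parton, at wide angle and with comparable $|\vec\kappa|$, is assigned as if the first were absent. Indeed, it is either too far in rapidity to merge with the first, or much softer, in which case merging with it is equivalent to merging with the jet. The rapidity divergences of the soft function are therefore the TMD ones.

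We now turn to $c$. It is infrared safe when one parton is unresolved. Net flavours are unchanged by a soft gluon or by a collinear splitting. The exception (2.3) is irrelevant if the quark and antiquark are collinear to each other. It is switched off if either is collinear to a hard leg, since then its $\vec\kappa$ vanishes.

With two unresolved partons, the net flavours give the channel of the hard amplitude in every leading-power region except that of a soft $q\bar q$ pair. There $m^2_{q\bar q}\sim\lambda^2Q^2$ and $|\vec\kappa|\sim\lambda Q$, so eq. (2.3) holds and restores the right channel. For energetic quarks collinear to different legs we have $m^2_{q\bar q}\sim Q^2$, and the exception is inactive, as it should be.

A soft pair can violate eq. (2.3) only if it spans a rapidity interval of order $\ln(1/\lambda)$, or if one $|\vec\kappa|$ is smaller than the other by a power of $\lambda$. Both regions are power suppressed, because a single soft quark produces no logarithmic singularity. Hence $c$ is the hard channel at leading power, and ${\cal L}_0=0$.

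### 3.3 Impact-parameter space

By (a) and eq. (3.6), the Fourier transform with respect to $\sum_i\vec\kappa_i$ is a product of hard, soft, beam and jet functions. We call $\tilde\Sigma(b)$ its average over the direction of $\vec b$, so that

$$\Sigma(q)=\int_0^\infty db\;q\,J_1(qb)\,\tilde\Sigma(b).\tag{3.7}$$

We set $\mu=\mu_b$ and $L_b=\ln(Q^2/\mu_b^2)$, and extract the factors (3.4). The soft function, the jet functions and the beam matching coefficients then contain no logarithms, since they depend on no scale other than $b$. Their two-loop terms are constants and can be dropped. These constants contain all the effects of clustering two soft partons.

The one-loop terms depend on the direction of $\vec b$, through the soft function and through linearly polarized gluons. At order $a^2$ they multiply either each other, giving a constant, or a logarithm whose coefficient is independent of that direction. We may therefore replace them by their azimuthal averages, and obtain

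$$\tilde\Sigma\simeq{\cal N}\,e^{-a^2A_1\bar dL_b}\,\langle M(\mu_b)|\,(1+a\mathbf X)f_1f_2+a\,({\cal C}\otimes f)_1f_2+a\,f_1({\cal C}\otimes f)_2\,|M(\mu_b)\rangle .\tag{3.8}$$

The coupling and the parton densities $f$ are evaluated at $\mu_b$, and ${\cal N}$ collects flux, averaging and symmetry factors. Appendix A gives the kernels ${\cal C}$, the constants $j_J$ and

$$\mathbf X=\mathbf I+\sum_Jj_J-\frac{\pi^2}{12}A_1 .\tag{3.9}$$

### 3.4 Reduction of the colour evolution

The matrix part of eq. (3.2) is a fixed matrix times a function of $\mu$, so no path ordering is needed:

$$|M(\mu_b)\rangle=e^{-S_0/2}\,\mathbf U\,|M(Q)\rangle,\qquad\mathbf U=e^{-\tau(\mathbf G+i\boldsymbol\Pi)/2},\qquad\tau=\int_{\mu_b^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a(1+Ka).$$

Here $S_0$ is the integral, over the same range, of the scalar terms in the braces of eq. (3.2). Expanding in $\tau$,

$$\mathbf U^\dagger\mathbf U=1-\tau\mathbf G+\frac{\tau^2}{2}\mathbf G^2+\frac{i\tau^2}{4}[\mathbf G,\boldsymbol\Pi]+\dots,\qquad\mathbf U^\dagger\mathbf X\mathbf U=\mathbf X-\frac\tau2\{\mathbf G,\mathbf X\}-\frac{i\tau}{2}[\mathbf X,\boldsymbol\Pi]+\dots$$

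At order $a^2$ the commutators are averaged over the Born amplitude, and vanish by eq. (3.5). Therefore

$$\begin{aligned}\frac{\langle M(Q)|\mathbf U^\dagger(1+a\mathbf X)\mathbf U|M(Q)\rangle}{\alpha_s^N(Q)\langle M_0|M_0\rangle}&\simeq1+a(Q)h+a\langle\mathbf X\rangle-\tau\langle\mathbf G\rangle+\frac{\tau^2}{2}\langle\mathbf G^2\rangle-a\tau\big(\langle\mathbf G\rangle_1+\langle\mathbf G\mathbf X\rangle\big)\\&\simeq e^{-\tau\langle\mathbf G\rangle+\tau^2V/2-a\tau W}\,\big[1+a(Q)h+a\langle\mathbf X\rangle\big].\end{aligned}\tag{3.10}$$

The scalar part of $\mathbf X$ drops out of $W$ because $\langle\delta\mathbf G\rangle=0$. The convolution terms in eq. (3.8) are colour scalars too, and acquire the same exponential.

Each exponent now has the form of eq. (2.8), with $q$ replaced by $\mu_b$:

- $S_0$ gives $A_1$, the term $KA_1$ in $A_2$, and $-\sum\gamma_\ell$ in $B_1$.
- $S_0$ and the rapidity factor together give $\sum_\ell(\eta_\ell+C_\ell\bar d)=-\sum_\ell\gamma_\ell^{(2)}+\pi^2\beta_0A_1/12$ in $B_2$.
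- $\tau\langle\mathbf G\rangle$ adds $\langle\mathbf G\rangle$ to $B_1$ and $K\langle\mathbf G\rangle$ to $B_2$.
- $-\tau^2V/2\simeq-a^2L_b^2V/2$ adds $-V$ to $A_2$, and $a\tau W$ adds $W$ to $B_2$.
- Writing $a(Q)h\simeq a(\mu_b)h-a^2\beta_0hL_b$ adds $\beta_0h$ to $B_2$.

What remains is ${\cal L}(\mu_b)$, where

$${\cal L}(\mu)={\cal N}\alpha_s^N(Q)\langle M_0|M_0\rangle\Big\{\big[1+a(h+\langle\mathbf X\rangle)\big]f_1f_2+a\,({\cal C}\otimes f)_1f_2+a\,f_1({\cal C}\otimes f)_2\Big\},\tag{3.11}$$

with $a$ and $f$ at the scale $\mu$.

### 3.5 Back to momentum space

At fixed order, $\tilde\Sigma$ is a polynomial in $L_b$. Its transform follows from

$$\int_0^\infty db\,qJ_1(qb)\,e^{xL_b}=e^{xL}\,e^{2\gamma_Ex}\frac{\Gamma(1+x)}{\Gamma(1-x)}=e^{xL}\Big[1-\frac23\zeta_3x^3+{\cal O}(x^5)\Big].$$

Thus $L_b^k\to L^k$ for $k\le2$, while $L_b^3\to L^3-4\zeta_3$ and $L_b^4\to L^4-16\zeta_3L$. The only new logarithm comes from the term $a^2A_1^2L_b^4/8$, and equals $-2\zeta_3A_1^2a^2L$. It supplies the last term of $B_2$, which completes the derivation of eqs. (2.9) and (3.1).

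## 4 Checks of the formulae

We have performed three analytic checks.

First, for the Drell–Yan process $q$ is the transverse momentum of the lepton pair. With $Q$ equal to the pair mass, $\mathbf G=V=W=0$ and $h=C_F(7\pi^2/6-8)$. Then

$$B_2-2\zeta_3A_1^2=C_F^2\Big(\pi^2-\frac34-12\zeta_3\Big)+C_FC_A\Big(\frac{11\pi^2}{9}-\frac{193}{12}+6\zeta_3\Big)+C_FT_Rn_f\Big(\frac{17}{3}-\frac{4\pi^2}{9}\Big).$$

This is the coefficient of Davies and Stirling [28], and $2\zeta_3A_1^2$ is the momentum-space shift used in ref. [5].

Second, the poles of the real-emission integrals in appendix A cancel those of the one-loop amplitude. The constants $j_q$ and $j_g$ found there agree with the WTA jet functions of refs. [13, 14].

Third, eq. (3.1) must not depend on the choice of $Q$. Let a dot denote $d/d\ln Q^2$. Colour conservation gives $\dot{\mathbf G}=-A_1$, so $\dot V=0$ and $\dot B_1=-A_1$. Eq. (3.2) gives

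$$|\dot M_1\rangle=\tfrac12\Big(\mathbf G+i\boldsymbol\Pi-\sum_\ell\gamma_\ell+N\beta_0\Big)|M_0\rangle,$$

whence $\dot h=B_1+N\beta_0$ and $\dot W=V$. It follows that $A_2+\dot B_2=\beta_0\dot h$, and

$$\dot S\simeq a(Q)B_1+a^2L\beta_0\dot h\simeq-N\beta_0\,a(Q)+a(q)\,\dot h\simeq\dot{\cal L}/{\cal L}.$$

The dependence on $Q$ cancels. This check ties the term $V$ in $A_2$ to the term $W$ in $B_2$.

## 5 Accuracy of the generator at various levels

### 5.1 General settings

We consider bounded, flavour-blind, infrared-safe observables $O$ that require at least $N$ hard, separated jets. Under a soft or collinear emission, their change is assumed to vanish as a power of its transverse momentum, at least after integration over the other variables. We write $\bar O$ for $O$ evaluated on the projection $\Phi$. The region where all jets are soft does not contribute, and can be handled as in ref. [1].

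From now on $a$ without an argument means $a(Q)$, and errors refer to the limit $a\to0$ at fixed hard kinematics. We cut off eq. (2.10) at a fixed perturbative scale $q_0$, such that $a(q_0)|A_2|\le A_1/2$.

Then $S\ge aA_1L^2/8-{\rm const}$. For $a\beta_0L<1/2$, the ratios of couplings and of parton densities at the scales $q$ and $Q$ are bounded. For larger $L$ they grow at most as a power of $1/a$, while $e^{-S}$ is exponentially small in $1/a$. This gives the estimate of ref. [4],

$$\int dL\;e^{-S}\,a^k(q)\,L^m={\cal O}\big(a^{\,k-(m+1)/2}\big),\tag{5.1}$$

which also holds with parton densities in the integrand.

### 5.2 NLO level

We follow the strategy of refs. [4, 5]. At fixed $\Phi$ and $c$, define

$$-\frac{\partial}{\partial L}\big(e^{-S}{\cal L}\big)=e^{-S}D,\qquad D=\frac{\partial S}{\partial L}{\cal L}-\frac{\partial{\cal L}}{\partial L}=\sum_{k\ge1}a^k(q)D_k .$$

By eqs. (2.8) and (3.11), each $D_k$ is at most linear in $L$. By eq. (3.1), the fixed-order spectra at $\mu=q$ are

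$$\frac{d\sigma_1}{d\Phi\,dL}=D_1+r_1,\qquad\frac{d\sigma_2}{d\Phi\,dL}=D_2-S^{(1)}D_1+r_2,$$

where $r_k={\cal O}(e^{-pL})$ for some $p>0$. The weights in eq. (2.10) depend on the event only through $(\Phi,q,c)$, so we can insert these spectra directly:

$$\frac{d\sigma_M}{d\Phi\,dL}=-\frac{\partial}{\partial L}\big(e^{-S}{\cal L}\big)-e^{-S}\sum_{k\ge3}a^k(q)D_k+e^{-S}\Big\{a(q)\big[1+a(q)S^{(1)}\big]r_1+a^2(q)\,r_2\Big\}.\tag{5.2}$$

We integrate over $L>0$. The first term gives ${\cal L}(Q)$, up to an exponentially small boundary term. The second is ${\cal O}(a^2)$ by eq. (5.1). The third can be expanded in $a$, because all moments of $r_k$ are finite, and gives $a\int dL\,r_1+{\cal O}(a^2)$.

By eq. (3.1), ${\cal L}(Q)+a\int dL\,r_1$ is the NLO cross section for $q<Q$. For $q>Q$ the fixed-order result is unmodified. Summing over $c$,

$$\frac{d\sigma_M}{d\Phi}=\frac{d\sigma_N^{\rm NLO}}{d\Phi}+{\cal O}(a^2).\tag{5.3}$$

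Next consider $O-\bar O$. The $q$ spectrum weighted with this difference is power suppressed at small $q$, so we may again expand in $a$ under the integral. The expansion of eq. (2.10) agrees with the fixed-order one through $a^2$. Hence

$$\int d\sigma_M\,(O-\bar O)=\int d\sigma_{N+1}^{\rm NLO}\,(O-\bar O)+{\cal O}(a^3).\tag{5.4}$$

Writing $O=\bar O+(O-\bar O)$, eqs. (5.3) and (5.4) give NLO accuracy for $N$-jet observables. If $O$ requires $N+1$ jets, then $\bar O=0$, and eq. (5.4) gives NLO accuracy for it as well.

### 5.3 LHE and shower levels

We use the standard POWHEG separation $R=R_s+R_f$ of the real cross section [2], with $R_s$ bounded by a fixed multiple of its soft and collinear approximation. This is needed because the $(N+1)$-parton Born term $B$ is power suppressed when a quark is soft, whereas $R$ need not be. The remnant $R_f$ is generated directly, with the weight of eq. (2.10).

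Let $R_s^M$ be $R_s$ with that weight, and let $\Delta$ be the POWHEG form factor. Unitarity of the hardest emission gives, with a sum over singular regions understood,

$$\int d\sigma_{\rm LHE}\,O-\int d\sigma_M\,O=\int d\Phi_{N+2}\Big[\frac{\bar B}{B}\,\Delta\,R_s-R_s^M\Big]\big[O(\Phi_{N+2})-O(\Phi_{N+1})\big].\tag{5.5}$$

The two terms in the first bracket agree at order $a^2$. Their difference is $R_s$ times $a$ times powers of logarithms. The second bracket vanishes as a power in every singly or doubly unresolved limit in which $R_s$ is singular. The logarithms are therefore integrable, and eq. (5.5) is ${\cal O}(a^3)$. Eqs. (5.3) and (5.4) thus hold at the LHE level.

A unitary shower, vetoed above the POWHEG emission, changes $O$ only through a third and softer emission. By the same power suppression, this is also an ${\cal O}(a^3)$ effect.

For a single soft-collinear emission, $q$ is the transverse momentum relative to the emitter, which is the POWHEG ordering variable. The mismatch of orderings met with jettiness [9] therefore does not arise. We make no claim about subleading logarithms of the shower.

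### 5.4 Reweighting to NNLO

As proposed for colour singlets in ref. [4], we multiply each event by

$$\omega(\Phi)=\frac{d\sigma_N^{\rm NNLO}/d\Phi}{d\sigma_{\rm LHE}/d\Phi},$$

where both distributions are summed over flavours and use the same projection. By eq. (5.3), $\omega=1+{\cal O}(a^2)$. The integral of $O-\bar O$ starts at order $a$, so $\omega$ changes it only at order $a^3$. Using eq. (5.4),

$$\int d\sigma_{\rm LHE}\,\omega\,O=\int d\Phi\,\frac{d\sigma_N^{\rm NNLO}}{d\Phi}\,\bar O+\int d\sigma_{N+1}^{\rm NLO}\,(O-\bar O)+{\cal O}(a^3).\tag{5.6}$$

The right-hand side is the NNLO prediction in projection-to-Born form [29]. This completes the derivation of the result stated in section 2.3.

For $N=2$, $\omega$ depends only on $(M,Y,\Delta y)$, and its numerator can be obtained from the existing NNLO calculation [30]. For $N=3$, the same formulae combine a four-jet NLO generator with the NNLO three-jet calculation [31], although the reweighting is then six-dimensional.

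### 5.5 Comparison with a conventional form factor

We finally show that the new terms are needed. Let $S'$ be an exponent with the conventional $A_2=KA_1$, with $B_1-\delta$ in place of $B_1$, and with any $B_2$. Then $\Sigma\simeq e^{-S'}{\cal F}{\cal L}$, where

$${\cal F}=1-a(q)\,\delta\,L+\tfrac12a^2(q)L^2\big[V+\delta(\delta+\beta_0)\big]+{\cal O}(a^2L).$$

We repeat section 5.2 with ${\cal F}{\cal L}$ in place of ${\cal L}$. The omitted coefficient $D_3$ now contains $\frac12A_1L^3[V+\delta(\delta+\beta_0)]$ times the Born term. Since $\int_0^\infty dL\,L^3e^{-aA_1L^2/2}=2/(aA_1)^2$, the relative error in each channel is

$$\frac{d\sigma_M'-d\sigma_N^{\rm NLO}}{d\sigma_N^{\rm LO}}=-\frac{a}{A_1}\big[V+\delta(\delta+\beta_0)\big]+{\cal O}(a^{3/2}).\tag{5.7}$$

Thus even the correct colour-averaged $B_1$, which has $\delta=0$, gives only LO accuracy unless $V=0$.

For example, in $qq'\to qq'$ the Born amplitude is a $t$-channel octet. It is a $u$-channel singlet with probability $1-1/N_c^2$, and an octet otherwise. Eq. (2.6) then gives

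$$\langle\mathbf G\rangle=2N_c\ln\frac{s}{|t|}+\frac{2}{N_c}\ln\frac{s}{|u|},\qquad V=4\Big(1-\frac1{N_c^2}\Big)\ln^2\frac{s}{|u|}>0 .$$

If only $B_2$ is wrong, and is lowered by $\delta B_2$, the same calculation gives a relative error $a^{3/2}\,\delta B_2\sqrt{\pi/(2A_1)}$. Dropping the exception (2.3) would attach the wrong form factor to a term $a^2\,dL$ of the spectrum. By eq. (5.1), this is also an effect of order $a^{3/2}$.

## 6 Conclusions

We have derived a MiNLO form factor, eqs. (2.8) and (2.9), with which a three-jet POWHEG generator is NLO accurate for both two-jet and three-jet observables. After a three-dimensional reweighting it is NNLO accurate for two-jet observables. The form factor requires only the tree-level and one-loop $2\to2$ amplitudes and the integrals of appendix B.

The derivation uses factorization only through ${\cal O}(\alpha_s^2)$, and holds for any number of jets. It also covers a colour singlet plus one jet, with the appropriate Born power of $\alpha_s$. In that case the $\mathbf T_i\cdot\mathbf T_j$ are numbers and $V=W=0$.

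Our results concern formal accuracy. We have not implemented the generator, so the numerical size of the neglected terms remains to be studied. We have also not computed the ${\cal O}(\alpha_s^2)$ constant in eq. (3.1), which would allow NNLO matching without reweighting, as in ref. [5].

## A One-loop constants

By section 3.5, the one-loop constants are the same in $b$ space and in $\Sigma(q)$. We compute them in $\Sigma(q)$, in $4-2\epsilon$ dimensions and at $\mu=q$. The common measure is

$$d\nu(k)=a\,\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\frac{dk^2}{(k^2)^{1+\epsilon}},\qquad\int_{k<q}d\nu=-\frac a\epsilon+{\cal O}(\epsilon).$$

**Eikonal terms.** The dipole $ij$ radiates with weight $-2\,\mathbf T_i\cdot\mathbf T_j\,d\nu(k_{ij})\,d\eta$, averaged over azimuth. Here $k_{ij}^2=k_T^2/w_{ij}$ and $\eta$ are the squared transverse momentum and the rapidity in the dipole frame. We restrict $|\eta|<\frac12\ln(s_{ij}/k_{ij}^2)$. The condition $k_{ij}<q$ gives

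$$-2a\,\mathbf T_i\cdot\mathbf T_j\Big[\frac1{\epsilon^2}-\frac1\epsilon\ln\frac{s_{ij}}{q^2}-\frac{\pi^2}{12}\Big].$$

The actual condition is $|\vec\kappa|<q$, with $|\vec\kappa|^2=\rho\,w_{ij}k_{ij}^2$. This shifts the upper limit of $\ln k_{ij}^2$ by $-\ln(\rho w_{ij})$, which vanishes along $p_i$ and $p_j$. The angular measure is $w_{ij}\,dy\,d\phi/2\pi$, so the shift adds $2a\,\mathbf T_i\cdot\mathbf T_j\,I_{ij}$. Summed over dipoles, the finite part is $a(\mathbf I-\pi^2A_1/12)$.

Along leg $\ell$, the eikonal terms reduce to $2C_\ell\,d\nu\,dx/x$ with $0<x<1$. We subtract this from the collinear terms.

**Incoming legs.** Let $P+\epsilon P^\epsilon$ be the splitting kernel, with $P$ the regularized four-dimensional one. The remainder is

$$-\frac a\epsilon\big[P-\gamma_\ell\,\delta(1-z)+\epsilon P^\epsilon\big]\otimes f .$$

The pole proportional to $P$ is absorbed in the parton density, and ${\cal C}=-P^\epsilon$:

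$${\cal C}_{qq}=C_F(1-z),\qquad{\cal C}_{gq}=C_Fz,\qquad{\cal C}_{qg}=2T_Rz(1-z),\qquad{\cal C}_{gg}=0 .$$

**Outgoing legs.** Let $x<1/2$ be the momentum fraction of the softer parton. Its transverse momentum relative to the parent is $(1-x)|\vec\kappa|$. The remainder is therefore

$$-\frac a\epsilon\int_0^1dx\Big[\theta\big(\tfrac12-x\big)(1-x)^{-2\epsilon}\hat P_\ell(x)-\frac{2C_\ell}{x}\Big]=a\Big(\frac{\gamma_\ell}{\epsilon}+j_\ell\Big)+{\cal O}(\epsilon),$$

where

$$\hat P_q=C_F\Big[\frac2x+\frac2{1-x}-3-\epsilon\Big],$$

$$\hat P_g=2C_A\Big[\frac1x+\frac1{1-x}-2+x(1-x)\Big]+2T_Rn_f\Big[1-\frac{2x(1-x)}{1-\epsilon}\Big].$$

On $0<x<1/2$, the integrals of $\ln(1-x)$ times $1/x+1/(1-x)$, $1$ and $x(1-x)$ are $-\pi^2/12$, $(\ln2-1)/2$ and $(12\ln2-13)/144$, respectively. Hence

$$j_q=C_F\Big(\frac72-\frac{\pi^2}{3}-3\ln2\Big),\qquad j_g=C_A\Big(\frac{131}{36}-\frac{\pi^2}{3}-\frac{11}{3}\ln2\Big)+T_Rn_f\Big(\frac43\ln2-\frac{17}{18}\Big).$$

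The finite parts add up to eq. (3.9). The poles add up to

$$a\Big[\frac{A_1}{\epsilon^2}+\frac1\epsilon\Big(\sum_\ell\gamma_\ell+2\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\ln\frac{s_{ij}}{q^2}\Big)\Big],$$

and cancel those of the one-loop amplitude.

## B Soft integrals for dijet production

Let $v=y+i\phi$. Define $t_1=-\frac12$ and $t_2=\frac12$ for the beams, and $t_J=\frac12\coth\frac12(v-v_J)$ for the jets $J=3,4$. Then $w_{ij}=|t_i-t_j|^2$. Around jet $J$ we expand

$$t_i-t_j=\sum_{m\ge0}g^{J}_{ij,m}\,(v-v_J)^{m-1},\qquad|g^J_{ij,0}|^2=\delta_{iJ}+\delta_{jJ}.$$

We remove discs of radius $\varepsilon$ around the jets and split the logarithm in eq. (2.5).

The term $w_{ij}\ln\rho$ is supported on two unit discs, which are disjoint because $|\phi_3-\phi_4|=\pi$. In polar coordinates, disc $J$ gives

$$\sum_{m\ge0}|g^J_{ij,m}|^2\int_\varepsilon^1dr\,r^{2m-1}\ln r^2\;\to\;-|g^J_{ij,0}|^2\ln^2\varepsilon-\sum_{m\ge1}\frac{|g^J_{ij,m}|^2}{2m^2}.$$

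The term $w_{ij}\ln w_{ij}$ vanishes for the beam–beam dipole. For the others we set $z=e^v$, and use the fact that the average of $\ln|\alpha+\zeta|$ over the phase of $\zeta$ is $\ln\max(|\alpha|,|\zeta|)$.

For the dipole $13$, let $\zeta=z/z_3-1$. The measure becomes $d^2\zeta/(2\pi|\zeta|^2)$, and $w_{13}=|1+\zeta|^2/|\zeta|^2$. The phase average of $\ln w_{13}$ is $2\max(0,-\ln|\zeta|)$, and the integral is $\ln^2\varepsilon$. The other beam–jet dipoles give the same value.

For the dipole $34$, we boost to $y_3=-y_4=\Delta y/2\ge0$ and let $\zeta=(z-z_3)/(z-z_4)$. The measure is the same, and

$$w_{34}=\frac{|z_3-\zeta z_4|^2\,|1-\zeta|^2}{|\zeta|^2\Lambda^2},\qquad\Lambda=|z_3-z_4|=2\cosh\frac{\Delta y}{2}.$$

With $\xi=\ln|\zeta|-\Delta y/2$, the phase average of $\ln w_{34}$ is $2\max(\Delta y/2,|\xi|)-2\ln\Lambda$. Integrating over $|\xi|<\ln(\Lambda/\varepsilon)$ gives $2\ln^2\varepsilon+\Delta y^2/2-2\ln^2\Lambda$.

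The dependence on $\varepsilon$ cancels, and we find, for $i<j$,

$$I_{ij}=\delta_{i3}\delta_{j4}\Big[\frac{\Delta y^2}{2}-2\ln^2\Big(2\cosh\frac{\Delta y}{2}\Big)\Big]-\sum_{J=3,4}\ \sum_{m\ge1}\frac{|g^J_{ij,m}|^2}{2m^2}.\tag{B.1}$$

All other poles of $t_i-t_j$ are simple and lie at a distance of at least $\pi$ from $v_J$. The terms of the series therefore fall at least as fast as $\pi^{-2m}$.

## References

[1] A. Kardos, P. Nason and C. Oleari, *Three-jet production in POWHEG*, arXiv:1402.4001.

[2] P. Nason, hep-ph/0409146; S. Frixione, P. Nason and C. Oleari, arXiv:0709.2092; S. Alioli, P. Nason, C. Oleari and E. Re, arXiv:1002.2581.

[3] K. Hamilton, P. Nason and G. Zanderighi, arXiv:1206.3572.

[4] K. Hamilton, P. Nason, C. Oleari and G. Zanderighi, arXiv:1212.4504.

[5] P. F. Monni, P. Nason, E. Re, M. Wiesemann and G. Zanderighi, arXiv:1908.06987.

[6] J. Mazzitelli, P. F. Monni, P. Nason, E. Re, M. Wiesemann and G. Zanderighi, arXiv:2012.14267 and arXiv:2112.12135.

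[7] F. König, M. Wiesemann and G. Zanderighi, arXiv:2611.26718.

[8] R. Frederix and K. Hamilton, *Extending the MINLO method*, arXiv:1512.02663.

[9] M. Ebert, L. Rottoli, M. Wiesemann, G. Zanderighi and S. Zanoli, arXiv:2402.00596.

[10] S. Höche, F. Krauss, M. Schönherr and F. Siegert, arXiv:1207.5030; R. Frederix and S. Frixione, arXiv:1209.6215; L. Lönnblad and S. Prestel, arXiv:1211.7278.

[11] B. Assi, R. Poncelet and J. Whitehead, arXiv:2610.38712.

[12] D. Bertolini, T. Chan and J. Thaler, arXiv:1310.7584; A. J. Larkoski, D. Neill and J. Thaler, arXiv:1401.2158.

[13] D. Gutierrez-Reyes, I. Scimemi, W. J. Waalewijn and L. Zoppi, arXiv:1807.07573 and arXiv:1904.04259.

[14] Y.-T. Chien et al., arXiv:2005.12279 and arXiv:2205.05104.

[15] R.-J. Fu, R. Rahn, D. Y. Shao, W. J. Waalewijn and B. Wu, arXiv:2412.05358 and arXiv:2602.20249; see also R.-J. Fu, Z. L. Liu, D. Y. Shao and Y. X. Sun, arXiv:2612.35620.

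[16] P. Cal, D. Neill, F. Ringer and W. J. Waalewijn, arXiv:1911.06840.

[17] L. Buonocore, M. Grazzini, J. Haag, L. Rottoli and C. Savoini, arXiv:2201.11519.

[18] S. Catani, Yu. L. Dokshitzer, M. H. Seymour and B. R. Webber, Nucl. Phys. B 406 (1993) 187.

[19] A. Banfi, G. P. Salam and G. Zanderighi, hep-ph/0601139.

[20] R. Kelley and M. D. Schwartz, arXiv:1008.2759; A. Broggio, A. Ferroglia, B. D. Pecjak and Z. Zhang, arXiv:1409.5294.

[21] S. Catani and M. Grazzini, hep-ph/9908523 and hep-ph/0007142; Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, hep-ph/9903516.

[22] J. Haag, *Dissecting exclusive multijet cross sections*, arXiv:2509.06612.

[23] S. Catani, D. de Florian and G. Rodrigo, arXiv:1112.4405; J. R. Forshaw, M. H. Seymour and A. Siódmok, arXiv:1206.6363.

[24] A. Banfi, J. R. Forshaw and J. Holguin, *One-jettiness distribution contains super-super-leading logarithms*, arXiv:2511.11799; T. Becher, P. Hager, M. Neubert and D. Schwienbacher, arXiv:2603.12383.

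[25] S. Catani, hep-ph/9802439; S. M. Aybat, L. J. Dixon and G. Sterman, hep-ph/0607309; T. Becher and M. Neubert, arXiv:0903.1126.

[26] T. Becher and M. Neubert, arXiv:1007.4005; M. G. Echevarria, I. Scimemi and A. Vladimirov, arXiv:1511.05590.

[27] M. H. Seymour and M. Sjödahl, arXiv:0810.5756.

[28] C. T. H. Davies and W. J. Stirling, Nucl. Phys. B 244 (1984) 337.

[29] M. Cacciari, F. A. Dreyer, A. Karlberg, G. P. Salam and G. Zanderighi, arXiv:1506.02660.

[30] J. Currie et al., arXiv:1705.10271; X. Chen, T. Gehrmann, E. W. N. Glover, A. Huss and J. Mo, arXiv:2204.10173.

[31] M. Czakon, A. Mitov and R. Poncelet, arXiv:2106.05331.
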